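\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Duffin-Kemmer-Petiau equation in an arbitrary metric: non-relativistic approximation to all orders, with error bounds, for spin 0 and spin 1 particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-relativistic approximation is constructed for the generally covariant Duffin-Kemmer-Petiau equation with no restriction on the form of the metric. The lapse, the shift, the spatial metric and the electromagnetic field may all depend on space and time, and the gravitational field need not be weak. Particles and antiparticles are separated by differential operators to every order in the inverse mass. Besides the spatial curvature, the resulting Pauli equation contains the extrinsic curvature and a gravitational spin-orbit term. For smooth backgrounds of bounded geometry, the error of each truncation is bounded in terms of the initial data. One bound holds for every lapse, until free fall makes the particle relativistic. A second holds over long times in weak fields and in potential wells of any depth, and its order is optimal. A complete expansion in $c^{-2}$ in unweighted Sobolev norms follows for both spins, and an example shows that it can diverge.
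\end{abstract}

\section{Introduction}

The non-relativistic reduction of the Duffin-Kemmer-Petiau (DKP) equation is nearly as old as the equation itself. In flat space-time the main steps are due to

\begin{quotation}
\noindent A. Proca \cite{Proca}, N. Kemmer \cite{Kemmer}, M. Taketani -- S. Sakata \cite{TS}, L.L. Foldy -- S.A. Wouthuysen \cite{FW}, K.M. Case \cite{Case}, E. Eriksen \cite{Eriksen}, J.A. Young -- S.A. Bludman \cite{YB}.
\end{quotation}

In curved space-time, Bogush, Kisel, Tokarevskaya and Red'kov \cite{BKTR} formally derived a Pauli equation for spin 1, with a curvature term, and a Schr\"odinger equation for spin 0. They restricted the metric to
\begin{equation}
ds^2=dt^2-h_{ij}(t,x)\,dx^idx^j . \label{special}
\end{equation}
Other work on curved backgrounds falls into two groups:

\begin{quotation}
\noindent formal expansions, by A.J. Silenko \cite{Silenko}, P.K. Schwartz -- D. Giulini \cite{SG}, T.B. Mieling \cite{Mieling}, D. Frolovsky -- T. Prokopec \cite{FP};

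\noindent convergence theorems, by R.J. Cirincione -- P.R. Chernoff \cite{CC}, A. Hassell -- Q. Jia -- E. Sussman -- A. Vasy \cite{HJSV1,HJSV2}.
\end{quotation}

For spin 1 in a general metric, the Hamiltonian of \cite{Silenko} is of order zero in $\hbar$, so it has no spin or curvature terms. The papers \cite{SG,Mieling,FP} concern equations of Klein-Gordon type. The theorems of \cite{CC} treat the Klein-Gordon and Dirac equations in time-independent metrics (\ref{special}). The strongest time-dependent results known to us are those of \cite{HJSV1,HJSV2}. They give an error $O(c^{-2})$ in weighted norms, for a scalar field in asymptotically flat metrics whose spatial part becomes flat as $c\to\infty$. In \cite{HJSV2} a full expansion is indicated without details, and the sharpness of the weight, more general time dependence, and analyticity in $c^{-2}$ are left open. For the charged vector field, well-posedness at fixed mass is known \cite{FK}, but we know of no error bound for its non-relativistic approximation in a time-dependent metric.

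Below we treat both spins in the general metric
\begin{equation}
ds^2=N^2dt^2-h_{ij}\,(dx^i+v^idt)(dx^j+v^jdt), \label{metric}
\end{equation}
where $N$, $v^i$ and $h_{ij}$ depend on $t$ and $x$. We obtain a local Hermitian Hamiltonian to every order in $1/m$. Its first approximation is the Pauli equation (\ref{pauli}), which extends that of \cite{BKTR} and corrects it when $h_{ij}$ depends on time. The main result is the Theorem of Section 5, which bounds the error at every order. The limit $c\to\infty$ is deduced from it in Section 6.

Decoupling by an operator Riccati equation, followed by a normalization, is a known method. It is used for the Dirac equation in the scheme of Eriksen and Kutzelnigg (see \cite{Eriksen,ChCh}), and for high frequencies of the Klein-Gordon equation in \cite{GW}; see also adiabatic perturbation theory \cite{Teufel}. Two points are specific to our problem. The rest energy $mN$ does not commute with derivatives, and the derivatives of a charged vector field must be estimated uniformly in $m$.

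\section{Duffin-Kemmer-Petiau equation in a general gravitational field}

We put $\hbar=c=1$, take $m\ge1$, and write ${\cal D}_\alpha$ for the space-time covariant derivative including $-ieA_\alpha$. The 10- and 5-component DKP equations are equivalent to the tensor systems \cite{BKTR}
\begin{align}
{\cal D}_\alpha\Phi_\beta-{\cal D}_\beta\Phi_\alpha&=m\,\Phi_{\alpha\beta},
&{\cal D}^\beta\Phi_{\alpha\beta}&=m\,\Phi_\alpha &&(\mbox{spin }p=1), \label{proca}\\
{\cal D}_\alpha\varphi&=m\,\Phi_\alpha,
&{\cal D}^\alpha\Phi_\alpha&=-m\,\varphi &&(\mbox{spin }p=0). \label{kg}
\end{align}

The space-time is $I\times\Sigma$, where $I$ is a finite or infinite interval starting at $t=0$. We assume that the curves normal to the slices exist throughout $I$, and drag the spatial coordinates along them, so that $v^i=0$. The shift can be restored in any formula by
\begin{equation}
\partial_t\;\Longrightarrow\;\partial_t-{\cal L}_v,\qquad A_0\;\Longrightarrow\;A_0-v^jA_j , \label{shift}
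\end{equation}
where ${\cal L}_v$ is the Lie derivative.

Let $\nabla$ be the connection of $h$, and put $K_{ij}=\frac12\partial_th_{ij}$, $E_i=F_{0i}$. Call a tensor \emph{bounded} if it and each of its derivatives $\partial_t^l\nabla^j$ are uniformly bounded. Fix $\omega\in[0,1]$, and call a tensor \emph{slow} if it is $\omega$ times a bounded one. Our standing assumption is:

\begin{quotation}
\noindent {\bf (A)} The slices are complete, with injectivity radius bounded below. The functions $N$ and $1/N$, the curvature tensor of $h$, and $F_{ij}$ are bounded. The fields $K_{ij}$, $E_i$, $\partial_tN$ are slow.
\end{quotation}

\noindent With $\omega=1$ this requires no smallness; it holds for every smooth background if $I\times\Sigma$ is compact. Constants $C$ depend on the assumed bounds, on $e$ and on integer indices. They never depend on $m$, $\omega$, $t$, or on the parameter $\varepsilon$ introduced later.

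Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ product and norm on a slice, and let $*$ denote the formal adjoint. On spatial forms put
\[
D_i=\nabla_i-ieA_i,\qquad d=dx^i\wedge D_i,\qquad \delta=d^* .
\]
The operators $d^2=-\frac{ie}{2}F_{ij}\,dx^i\wedge dx^j\wedge$ and $\delta^2$ contain no derivatives. Expressions such as $dN\delta$ always mean compositions of operators. Let $\hat K$ be the sum of the actions of $K_i{}^j$ on the indices of a covariant tensor, and put
\begin{equation}
Q=\tfrac12K_l{}^l-\hat K,\qquad D_t=\partial_t-ieA_0+Q,\qquad \dot X=[D_t,X]. \label{Dt}
\end{equation}
Since $\partial_th^{ij}=-2K^{ij}$ and $\partial_t\sqrt h=K_l{}^l\sqrt h$, we have
\begin{equation}
\frac{d}{dt}(f,g)=(D_tf,g)+(f,D_tg). \label{unitary}
\end{equation}
In particular, the dot commutes with taking adjoints.

Split the field into spatial forms $\Phi=(u,w,a,b)$:
\begin{align*}
p=1:&\quad u_i=\Phi_i,\quad Nw_i=\Phi_{0i},\quad Na=\Phi_0,\quad b_{ij}=\Phi_{ij};\\
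p=0:&\quad u=\varphi,\quad Nw=\Phi_0,\quad a=0,\quad b_i=\Phi_i .
\end{align*}
From now on the indices of these forms are raised with $h$. For $p=1$ we have $\Phi^{i0}=w^i/N$ and
\[
{\cal D}_\beta\Phi^{\alpha\beta}=\frac{(\partial_\beta-ieA_\beta)(N\sqrt h\,\Phi^{\alpha\beta})}{N\sqrt h},\qquad
\frac{h_{ik}}{\sqrt h}\,\partial_t(\sqrt h\,w^k)=\partial_tw_i+2(Qw)_i .
\]
With these formulas and their analogues for $p=0$, both (\ref{proca}) and (\ref{kg}) become
\begin{gather}
(D_t-Q)u=mNw+dNa,\qquad (D_t+Q)w=-mNu-\delta Nb, \label{dyn}\\
ma=\delta w,\qquad mb=du . \label{con}
\end{gather}

We shall also need evolution equations for $a$ and $b$. Put $\Gamma=[D_t-Q,d]=-ieE_i\,dx^i\wedge$. Then $\Gamma^*=[D_t+Q,\delta]$, and differentiation of (\ref{con}) gives
\begin{equation}
D_t\Phi={\bf J}N\Phi+{\bf V}\Phi, \label{sys}
\end{equation}
\[
{\bf J}=\begin{pmatrix}0&m&d&0\\-m&0&0&-\delta\\-\delta&0&0&-\delta^2/m\\0&d&d^2/m&0\end{pmatrix},\qquad
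{\bf V}=\begin{pmatrix}Q&0&0&0\\0&-Q&0&0\\0&\Gamma^*/m&-Q&0\\ \Gamma/m&0&0&Q\end{pmatrix}.
\]
This is the curved-space version of Kemmer's Hamiltonian form \cite{Kemmer}. Here ${\bf J}^*=-{\bf J}$, the matrix ${\bf V}$ is slow, and every field of the form ${\bf J}f$ satisfies (\ref{con}).

The system (\ref{sys}) is symmetric hyperbolic with bounded propagation speed. Hence smooth compactly supported data have a unique smooth solution, compactly supported on each slice \cite{Friedrichs}. From (\ref{sys}),
\[
(D_t-Q)(mb-du)=0,\qquad (D_t+Q)(ma-\delta w)=0,
\]
so the constraints are preserved. Thus $u(0)$ and $w(0)$ are free data for the DKP equation. We work with these solutions; the estimates extend by density to data of finite norm. Finally, (\ref{unitary}) and ${\bf J}^*=-{\bf J}$ give the energy identity
\begin{equation}
D_tf={\bf J}Nf+g\quad\Longrightarrow\quad
\frac{d}{dt}(f,Nf)=(f,(\partial_tN)f)+2\,{\rm Re}\,(Nf,g). \label{energy}
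\end{equation}

\section{Non-relativistic expansion, big and small components}

Eliminate $a$ and $b$ from (\ref{dyn}), and introduce the Sakata-Taketani variables
\[
\psi=\frac{u+iw}{\sqrt2},\qquad \chi=\frac{u-iw}{\sqrt2},\qquad \Xi=(\psi,\chi).
\]
With the symmetric operators
\[
P=\tfrac12(\delta Nd+dN\delta),\qquad S=\tfrac12(\delta Nd-dN\delta),
\]
we obtain the exact equation
\begin{equation}
iD_t\Xi={\bf M}\,\Xi,\qquad
{\bf M}=\begin{pmatrix}M&B^*\\-B&-M\end{pmatrix},\qquad
M=mN+\frac Pm,\quad B=\frac Sm-iQ. \label{ST}
\end{equation}

To keep track of orders, write differential operators as polynomials in $D$ with tensor coefficients, and define classes ${\cal P}_j$ as follows.
\begin{itemize}
\item For even $j$: order at most $j$, with bounded coefficients whose time derivatives are slow.
\item For odd $j$: order at most $j-1$, with slow coefficients.
\end{itemize}
The coefficients of $[D_t,D]$ are linear in $K$, $\nabla K$ and $E$. Therefore
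\[
{\cal P}_j{\cal P}_k\subset{\cal P}_{j+k},\qquad {\cal P}_j^*={\cal P}_j,\qquad \dot{\cal P}_j\subset{\cal P}_{j+1}.
\]
Clearly $N^{\pm1}\in{\cal P}_0$, $Q\in{\cal P}_1$ and $P,S\in{\cal P}_2$. Also $d^2,\delta^2\in{\cal P}_0$, because $\partial_tF_{ij}=\nabla_iE_j-\nabla_jE_i$.

We seek an operator $Z$ such that $\psi+Z\chi$ obeys a closed equation. By (\ref{ST}),
\[
iD_t(\psi+Z\chi)=(M-ZB)(\psi+Z\chi)+(B^*+i\dot Z+ZBZ-MZ-ZM)\,\chi ,
\]
so we require
\begin{equation}
MZ+ZM=B^*+i\dot Z+ZBZ . \label{ric}
\end{equation}
The adjoint of (\ref{ric}) then gives
\[
iD_t(\chi+Z^*\psi)=-(M-Z^*B^*)(\chi+Z^*\psi).
\]

The leading term of (\ref{ric}) is $m(NZ+ZN)$. For the metric (\ref{special}) one simply divides by $2m$. In general, write $NZ+ZN=(2N-{\rm ad}_N)Z$, where ${\rm ad}_NZ=[N,Z]$. The map ${\rm ad}_N$ commutes with left multiplication by $N$ and lowers the order of a differential operator. Hence $NZ+ZN=X$ has exactly one solution among differential operators, the finite sum
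\begin{equation}
Z={\cal I}(X)=\sum_{k\ge0}(2N)^{-k-1}\,{\rm ad}_N^{\,k}X . \label{syl}
\end{equation}
The map ${\cal I}$ preserves each ${\cal P}_j$ and, by uniqueness, commutes with taking adjoints.

It follows that (\ref{ric}) has a unique formal solution $Z=\sum_{j\ge1}m^{-j}Z_j$. With $q=Q/2N$, and braces for the anticommutator, it is given by
\begin{gather}
Z_1=iq,\qquad Z_2={\cal I}(S-\dot q),\nonumber\\
Z_{j+1}={\cal I}\Big(i\dot Z_j-\{P,Z_{j-1}\}-i\sum_{k+l=j}Z_kQZ_l+\sum_{k+l=j-1}Z_kSZ_l\Big),\quad j\ge2. \label{rec}
\end{gather}
By induction, $Z_j\in{\cal P}_j$.

Next we normalize, using the binomial series:
\[
T=\begin{pmatrix}G&GZ\\G'Z^*&G'\end{pmatrix},\qquad
G=(1-ZZ^*)^{-1/2},\qquad G'=(1-Z^*Z)^{-1/2}.
\]
With $\sigma={\rm diag}(1,-1)$ one has $T\sigma T^*=\sigma$, that is, $T^{-1}=\sigma T^*\sigma$. The two closed equations found above say that
\begin{equation}
i\dot T+T{\bf M}={\bf H}T,\qquad {\bf H}={\rm diag}(H,H^-), \label{inter}
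\end{equation}
where
\begin{equation}
H=G(M-ZB)G^{-1}+i\dot GG^{-1},\qquad
H^-=-G'(M-Z^*B^*)G'^{-1}+i\dot G'G'^{-1}. \label{H}
\end{equation}
Both blocks are symmetric. Indeed,
\[
{\bf H}\sigma=i\dot T\sigma T^*+T({\bf M}\sigma)T^* .
\]
The first term is symmetric because $T\sigma T^*$ is constant, and the second because ${\bf M}\sigma$ is symmetric. Since $G,G'=1+O(m^{-2})$, the expansions have the form
\begin{equation}
T=1+\sum_{j\ge1}\frac{T_j}{m^j},\qquad
{\bf H}=mN\sigma+\sum_{j\ge1}\frac{{\bf H}_j}{m^j},\qquad
T_j\in{\cal P}_j,\quad {\bf H}_j\in{\cal P}_{j+1}. \label{series}
\end{equation}

The highest derivatives in ${\bf H}_j$ can be found for all $j$. Replace each operator of ${\cal P}_j$ by its symbol of order $j$. This respects products and annihilates $Q$ and all dotted terms. By (\ref{inter}), the resulting series for ${\bf H}$ and ${\bf M}$ are conjugate. The symbols of $\delta Nd$ and $dN\delta$ have product zero in either order, and their sum is $N|\xi|^2$. So the symbol of ${\bf M}$, and therefore that of ${\bf H}$, has the scalar square $N^2(m^2+|\xi|^2)$. A formal square root is determined by its leading term $\pm mN$. Hence the symbol of ${\bf H}$ is $\sigma N\sqrt{m^2+|\xi|^2}$, as in \cite{Silenko}.

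Thus ${\bf H}_{2r-1}$ is uniformly elliptic of order $2r$, with principal symbol
\begin{equation}
\binom{1/2}{r}\,N\,|\xi|^{2r}\,\sigma . \label{symbol}
\end{equation}

\section{The 3-dimensional Pauli equation}

Let us compute the first coefficients of $H$. The term $G_2=q^2/2$ of $G$ commutes with $N$. Through order $m^{-3}$, therefore, $G$ enters (\ref{H}) only by commutators of symmetric operators and by $i\dot G_2$, $i\dot G_3$. All these are antisymmetric, whereas $H$ is symmetric. So $H_1,H_2,H_3$ are the symmetric parts of the corresponding coefficients of $M-ZB$:
\begin{gather}
H_1=P-\frac{Q^2}{2N},\qquad H_2=\frac i2\big([Z_2,Q]+[S,q]\big),\nonumber\\
H_3=-\frac12\{Z_2,S\}+\frac i2\{Z_3,Q\},\qquad Z_3=i\,{\cal I}\big(\dot Z_2-\{P,q\}+qQq\big). \label{H123}
\end{gather}

For a 1-form $\phi$,
\[
2(P\phi)_i=-D^j\big(N(D_j\phi_i-D_i\phi_j)\big)-D_i(ND^j\phi_j),\qquad
[D_j,D_i]\phi^j=(R_{ij}+ieF_{ij})\phi^j ,
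\]
where $R_{ij}$ is the Ricci tensor of $h$. We keep $mN+H_1/m$ and restore the shift by (\ref{shift}). The Pauli equation for a vector particle in the metric (\ref{metric}) is then
\begin{align}
i\big[(\partial_t-ieA_0&-v^jD_j)\phi_i-\phi_j\nabla_iv^j+Q_i{}^j\phi_j\big]\nonumber\\
=mN\phi_i+\frac1{2m}\Big[&-D^j(ND_j\phi_i)+N(R_i{}^j+ieF_i{}^j)\phi_j\nonumber\\
&+(\nabla^jN)D_i\phi_j-(\nabla_iN)D^j\phi_j-\frac1N\,Q_i{}^kQ_k{}^j\phi_j\Big], \label{pauli}
\end{align}
where
\[
Q_i{}^j=\tfrac12K_l{}^l\,\delta_i^j-K_i{}^j,\qquad K_{ij}=\tfrac12(\partial_th_{ij}-\nabla_iv_j-\nabla_jv_i).
\]
The two terms with $\nabla N$ in the last line equal $\vec s\cdot(\nabla N\times\vec\pi)/2m$, with $\vec s$ the spin and $\vec\pi=-i\vec D$. This is the spin 1 counterpart of the inertial spin-orbit term of Hehl and Ni \cite{HN}.

For $N=1$, $v=0$, $K=0$, equation (\ref{pauli}) reduces to the equation of \cite{BKTR}, with the curvature term expressed through $R_{ij}$. For $K\ne0$ the two differ even in the metric (\ref{special}). The reason is that the boost part of the spatial tetrad connection, which is proportional to $K$, is dropped in \cite{BKTR}.

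An exact solution shows that the terms with $Q$ are needed. Take $N=1$, $A=0$, $h_{ij}=e^{2\kappa t}\delta_{ij}$, so that $Q=\kappa/2$. For spatially constant fields (\ref{dyn}) gives $\partial_t^2u+\kappa\,\partial_tu+m^2u=0$, with the solution
\[
u_i\propto\exp\Big(-\frac{\kappa t}2-it\sqrt{m^2-\kappa^2/4}\,\Big).
\]
Equation (\ref{pauli}) reproduces both the damping and the frequency $m-\kappa^2/8m$. The equation of \cite{BKTR} gives constant tetrad components, that is, $|\phi_i|\propto e^{\kappa t}$.

\section{Accuracy of the non-relativistic approximation}

So far the series are formal. For $r\ge1$ let
\[
T_{(r)}=1+\sum_{j=1}^{2r}\frac{T_j}{m^j},\qquad
{\bf H}_{(r)}=mN\sigma+\sum_{j=1}^{2r-1}\frac{{\bf H}_j}{m^j}.
\]
The case $r=1$ is the Pauli equation, together with its antiparticle partner.

We use two standard facts. On a manifold of bounded geometry, a symmetric uniformly elliptic operator of order $2r$, whose coefficients are bounded with all derivatives, is self-adjoint on the Sobolev space ${\cal H}^{2r}$ \cite{Shubin}. A family of self-adjoint operators that is strongly $C^1$ on a common domain generates a unitary propagator \cite{Kato}. By (\ref{unitary}), parallel transport with $D_t$ identifies the $L^2$ spaces of the slices unitarily, and it preserves ${\cal H}^{2r}$. So, by (\ref{symbol}), the equation $iD_tf={\bf H}_{(r)}f$ has a unitary block-diagonal propagator ${\cal U}_r(t)$. For an exact DKP solution, the error of the approximation is
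\[
\Delta_r(t)=\big\|\,(T_{(r)}\Xi)(t)-{\cal U}_r(t)\,(T_{(r)}\Xi)(0)\,\big\| .
\]

Introduce a velocity scale $\varepsilon\in[1/m,1]$, the momentum $\lambda=m\varepsilon\ge1$, and the norms
\[
|f|_{k,\varepsilon}=\sum_{j\le k}\|(\lambda^{-1}D)^jf\| .
\]
By (\ref{ST}), $(iD_t-{\bf H}_{(r)})T_{(r)}\Xi={\cal R}\,\Xi$, where
\[
{\cal R}=i\dot T_{(r)}+T_{(r)}{\bf M}-{\bf H}_{(r)}T_{(r)}=\sum_{j=2r}^{4r-1}\frac{{\cal R}_j}{m^j},\qquad {\cal R}_j\in{\cal P}_{j+1}.
\]
The powers with $j<2r$ cancel by (\ref{inter}), since they involve only retained coefficients. A term with even $j$ has order at most $j$ and slow coefficients, so its size is $\omega\varepsilon^j$. A term with odd $j$ has size $m\varepsilon^{j+1}$. Therefore
\begin{equation}
|{\cal R}\,\Xi|_{k,\varepsilon}\le C(\omega+m\varepsilon^2)\,\varepsilon^{2r}\,|\Xi|_{k+4r,\varepsilon}, \label{rem}
\end{equation}
and Duhamel's formula gives
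\begin{equation}
\Delta_r(t)\le C(\omega+m\varepsilon^2)\,\varepsilon^{2r}\int_0^t|\Phi(s)|_{4r,\varepsilon}\,ds . \label{post}
\end{equation}
The same counting shows that the transformation is close to the identity:
\[
\|(T_{(r)}-1)\Xi\|\le C(\varepsilon^2+\omega/m)\,|\Xi|_{2r,\varepsilon}.
\]

It remains to bound the integrand in (\ref{post}) by the initial data, uniformly in $m$. In other words, we must show that the particle stays slow. We distinguish two cases.

\medskip
\underline{The first case} is that of an arbitrary lapse. Apply $(\lambda^{-1}D)^j$ to (\ref{sys}), letting ${\bf J}$ act on tensor-valued forms. The commutators with $D_t$, with ${\bf V}$, and with all entries of ${\bf J}N$ other than $\pm mN$ are bounded by $C|\Phi|_{j,\varepsilon}$. The commutator with $mN$ is bounded by $C(m/\lambda)|\Phi|_{j-1,\varepsilon}$, and $m/\lambda=1/\varepsilon$. So (\ref{energy}) and Gronwall's inequality give
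\begin{equation}
|\Phi(s)|_{k,\varepsilon}\le Ce^{Cs/\varepsilon}\,|\Phi(0)|_{k,\varepsilon}. \label{short}
\end{equation}
We shall use (\ref{post}) and (\ref{short}) with $\varepsilon+t$ in place of $\varepsilon$. The exponential is then bounded for $s\le t$, and the norm of the data does not increase.

\medskip
\underline{The second case} is that in which the particle cannot gain much energy by falling. Put
\[
\rho=1+\varepsilon^{-2}(N^2-1),
\]
and assume that for all $j\ge0$
\[
{\bf (B)}\qquad \rho\ge\tfrac12,\qquad |\nabla^j\rho|\le C_j\lambda^j\rho,\qquad |\nabla^j\partial_t\rho|\le C_j\,\omega\,\lambda^j\rho .
\]
This holds in each of the following situations.
\begin{enumerate}
\item[(i)] $N=1$, with any $\varepsilon$.
\item[(ii)] Weak fields: $N^2=1+\varepsilon^2y$, where $y\ge-\frac12$ is bounded and $\partial_ty$ is slow.
\item[(iii)] Wells of any depth: $N\ge1$, $|\partial_tN|\le C\omega(N-1)$, and $\varepsilon\ge m^{-1/2}$. This includes every time-independent lapse, once $t$ is scaled so that $\inf N=1$.
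\end{enumerate}
Only (iii) needs proof. There $\varepsilon^{-1}\le\lambda$, which settles $j\ge2$, and $j=0$ is immediate. For $j=1$, Taylor's formula along geodesics shows that a bounded function $y\ge0$ satisfies $|\nabla y|\le C\sqrt y$. Apply this to $N^2-1$ and, if $\omega>0$, to $C(N^2-1)-\omega^{-1}\partial_tN^2$. Then use $\varepsilon^{-2}\sqrt{N^2-1}\le\lambda\rho$.

We now use the weighted norms
\[
\|f\|_k=\sum_{j+l\le k}\|\rho^{l/2}(\lambda^{-1}D)^jf\|\;\ge\;|f|_{k,\varepsilon}.
\]
In (i) and (ii) the two norms are equivalent. In (iii) the weight favours data located where $N-1$ is at most of order $\varepsilon^2$, such as a packet of width $\varepsilon$ at the bottom of the well.

Let ${\cal O}^k$ be the class of operators $\sum_{j\le k}c_j(\lambda^{-1}D)^j$ with $|(\lambda^{-1}\nabla)^lc_j|\le C_l\,\rho^{(k-j)/2}$ for all $l$. By (B) and the Leibniz rule, $\rho^{l/2}\in{\cal O}^l$ and ${\cal O}^k{\cal O}^l\subset{\cal O}^{k+l}$, and $\|Xf\|_n\le C\|f\|_{n+k}$ for $X\in{\cal O}^k$.

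We need an elliptic operator of class ${\cal O}^2$ that commutes exactly with ${\bf J}N$ on fields satisfying the constraints. Put $\Lambda=N\delta Nd+dN\delta N$, and define ${\bf L}$ by
\begin{align*}
({\bf L}\Phi)_u&=\rho u+\lambda^{-2}\big(\Lambda+m^{-2}\,dN\delta^2Nd\big)u,\\
({\bf L}\Phi)_b&=\rho b+\lambda^{-2}\big(\Lambda+m^{-2}\,d^2N\delta^2N\big)b\\
&\quad+m^{-1}[d,\rho]\,u+m^{-1}\lambda^{-2}\big(d^2N\delta N-N\delta Nd^2\big)u .
\end{align*}
The other two components are obtained by $d\leftrightarrow\delta$, $u\to w$, $b\to a$.

Suppose that $\Phi$ satisfies (\ref{con}). Substitution gives $m({\bf L}\Phi)_b=d({\bf L}\Phi)_u$ and $m({\bf L}\Phi)_a=\delta({\bf L}\Phi)_w$, so ${\bf L}\Phi$ satisfies (\ref{con}) too. On such fields ${\bf J}N$ acts by
\[
(u,w)\;\longmapsto\;\big((mN+m^{-1}dN\delta)\,w,\;-(mN+m^{-1}\delta Nd)\,u\big).
\]
Applying this twice, we find
\begin{equation}
{\bf L}\Phi=\Phi-\lambda^{-2}\big(({\bf J}N)^2+m^2\big)\Phi . \label{LJ}
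\end{equation}
This gives the required commutation. Moreover, ${\bf L}$ consists of $\rho$, $m^{-1}[d,\rho]$, $m^{-1}[\delta,\rho]$, and $\lambda^{-2}$ times operators of ${\cal P}_2$. Hence
\begin{equation}
{\bf L}\in{\cal O}^2,\qquad \dot{\bf L}\in\omega\,{\cal O}^2 . \label{Lclass}
\end{equation}

To prove ellipticity, consider first $L_0=\rho+\lambda^{-2}N^2D^*D$. With $\eta=\rho/N^2$, integration by parts gives
\begin{align*}
\|N^{-2}L_0f\|^2={}&\|\eta f\|^2+\|\lambda^{-2}D^*Df\|^2+2\|\eta^{1/2}\lambda^{-1}Df\|^2\\
&+2\,{\rm Re}\,(\lambda^{-1}\nabla\eta\otimes f,\;\lambda^{-1}Df).
\end{align*}
The last term is at most $C\|f\|_1\|f\|_2$ in modulus. Bochner's formula gives $\|D^2f\|\le C(\|D^*Df\|+\|Df\|+\|f\|)$. Therefore
\[
\|f\|_2\le C(\|L_0f\|+\|f\|_1).
\]
Apply this to $\rho^{l/2}(\lambda^{-1}D)^jf$ with $j+l\le k$. The commutator of $L_0$ with $\rho^{l/2}(\lambda^{-1}D)^j$ lies in ${\cal O}^{j+l+1}$, so
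\begin{equation}
\|f\|_{k+2}\le C(\|L_0f\|_k+\|f\|_{k+1}). \label{ell0}
\end{equation}
We also have $\|f\|_{k+1}^2\le C\|f\|_k\|f\|_{k+2}$. To see this, in each squared term move one factor $\rho^{1/2}$, or one derivative if $l=0$, across the scalar product.

By the Weitzenb\"ock formula, each diagonal entry of ${\bf L}$ lies in $L_0+{\cal O}^1+m^{-2}{\cal O}^2$. For $m\ge m_0(k)$, the interpolation inequality lets us absorb the additional terms in (\ref{ell0}) and replace $\|f\|_{k+1}$ by $\|f\|_k$. The matrix ${\bf L}$ is triangular, so we estimate first $u$ and $w$, and then $b$ and $a$. The result is
\[
\|\Phi\|_{k+2}\le C(\|{\bf L}\Phi\|_k+\|\Phi\|_k).
\]
By iteration, the quantity
\[
{\cal E}_k=\sum_{j\le k}({\bf L}^j\Phi,\,N\,{\bf L}^j\Phi)
\]
is uniformly equivalent to $\|\Phi\|_{2k}^2$.

For a DKP solution, (\ref{sys}) and (\ref{LJ}) give
\[
D_t\,{\bf L}^j\Phi={\bf J}N\,{\bf L}^j\Phi+\big([D_t,{\bf L}^j]+{\bf L}^j{\bf V}\big)\Phi .
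\]
By (\ref{Lclass}), the operator in parentheses lies in $\omega\,{\cal O}^{2j}$. Then (\ref{energy}) yields $|d{\cal E}_k/dt|\le C\omega\,{\cal E}_k$, and so
\begin{equation}
\|\Phi(t)\|_{2k}\le Ce^{C\omega t}\,\|\Phi(0)\|_{2k}. \label{long}
\end{equation}

Inserting (\ref{short}) and (\ref{long}) into (\ref{post}), we have proved the main result.

\medskip
\noindent{\bf Theorem.} {\it Let the background satisfy {\rm (A)}, let $r\ge1$ and $1/m\le\varepsilon\le1$, and let $\Phi$ solve the DKP equation for spin 0 or spin 1.

{\rm (a)} For every lapse, as long as $\varepsilon+t\le1$,
\begin{equation}
\Delta_r(t)\le C\,t\,\big[\omega+m(\varepsilon+t)^2\big]\,(\varepsilon+t)^{2r}\,|\Phi(0)|_{4r,\varepsilon}. \label{mainA}
\end{equation}

{\rm (b)} If {\rm (B)} holds and $m\ge m_0$, then for all $t\in I$,
\begin{equation}
\Delta_r(t)\le C\,t\,e^{C\omega t}\,(\omega+m\varepsilon^2)\,\varepsilon^{2r}\,\|\Phi(0)\|_{4r}. \label{mainB}
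\end{equation}
The constants $C$ and $m_0$ depend only on $r$, $e$ and the bounds in {\rm (A)} and {\rm (B)}.}
\medskip

In (\ref{mainA}), $\varepsilon+t$ is the order of the velocity reached in free fall. If $\varepsilon$ and $t$ are $O(m^{-\gamma})$ for some $\gamma>0$, any power of $1/m$ is attained by taking $r$ large, whatever the form of the metric.

For a fixed metric (\ref{special}) and fixed data $u(0),w(0)$, take $\varepsilon=1/m$. Then (\ref{mainB}) gives $\Delta_1=O(m^{-2})$ on bounded intervals. The curvature term and the $Q^2$ term of (\ref{pauli}) are of order $m^{-1}$, so both exceed the error.

For a static well of any depth with $E=0$, take $\omega=0$ and $\varepsilon=m^{-1/2}$. Then $\Delta_r(t)\le C\,t\,m^{-r}\|\Phi(0)\|_{4r}$ for all $t$.

The order $t\,m\,\varepsilon^{2r+2}$ in (\ref{mainB}) cannot be improved. On a flat torus with $A=0$, take a positive-frequency plane wave of momentum $m\varepsilon$. Its frequency is $m\sqrt{1+\varepsilon^2}$, and ${\bf H}_{(r)}$ replaces this by its Taylor polynomial of degree $2r$. For small $\varepsilon$ the phase error is exactly of the stated order.

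\section{The limit $c\to\infty$}

Now restore $c$, keeping $\hbar$ and the rest mass equal to 1. Then $m=c$ and $t=c\tau$. Consider
\[
ds^2=(c^2+2U)\,d\tau^2-h_{ij}(dx^i+\tilde v^id\tau)(dx^j+\tilde v^jd\tau),\qquad 0\le\tau\le\tau_1 .
\]
Let $U$, $h$, $\tilde v$ and the potential $A_\tau d\tau+A_idx^i$ be independent of $c$. In the variables $(\tau,x)$, let $U$ be bounded, and let $h$ and the electromagnetic field satisfy (A) with $\omega=1$. Take data $\Xi(0)$ that are independent of $c$ and lie in every ${\cal H}^k$.

In the variables $(t,x)$, assumption (A) holds with $\omega=1/c$ for large $c$. We are in situation (ii), with $\varepsilon=\lambda/c$ and $\lambda^2=\max(1,4\sup|U|)$. By (\ref{long}), $\Xi$ is bounded in each ${\cal H}^k$ as $c\to\infty$. All remainders below are understood in each of these spaces, uniformly in $\tau$.

Every $Q$ and every dot now carries a factor $1/c$. By (\ref{rec}), the number of such factors has the parity of $j$ in $T_j$, and the opposite parity in ${\bf H}_j$. Also $N=\sqrt{1+2U/c^2}$. Hence $T_{(r)}$ and $c\,{\bf H}_{(r)}-c^2\sigma$ have Taylor expansions in $c^{-2}$. Their leading terms are $1$ and $\sigma H_P$, where
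\[
H_P=U+\tfrac12(\delta d+d\delta).
\]

Let $f$ be $e^{ic^2\tau}$ times the upper component of $T_{(r)}\Xi$, and put $D_\tau=cD_t$. By (\ref{rem}),
\[
iD_\tau f=H_Pf+\sum_{l=1}^{r-1}c^{-2l}Y_lf+O(c^{-2r}),
\]
where $D_\tau$ and the differential operators $Y_l$ do not depend on $c$. The propagator of $H_P$ is bounded on each ${\cal H}^{2k}$, because conjugation by $(H_P+C)^k$ changes $iD_\tau-H_P$ only by an operator bounded on $L^2$.

Define $f_j$ successively by
\[
(iD_\tau-H_P)f_j=\sum_{l=1}^jY_lf_{j-l},
\]
with initial values taken from the expansion of $f(0)$. Put $g_n=f-\sum_{j<n}c^{-2j}f_j$, so that $g_n=f$ for $n\le0$. Then
\[
(iD_\tau-H_P)\,g_n=\sum_{l=1}^{r-1}c^{-2l}Y_l\,g_{n-l}+O(c^{-2r}),
\]
and induction gives $g_n=O(c^{-2n})$ for $n\le r$. The lower component is treated in the same way. Since $\Xi=\sigma T_{(r)}^*\sigma\,T_{(r)}\Xi+O(c^{-2r})$, we obtain the following.

\medskip
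\noindent{\bf Corollary.} {\it For spin 0 and spin 1 there are fields $\Xi_j^\pm$, independent of $c$, such that for all $r$ and $k$
\begin{equation}
\sup_{0\le\tau\le\tau_1}\Big\|\,\Xi-\sum_{j<r}c^{-2j}\big(e^{-ic^2\tau}\,\Xi_j^++e^{ic^2\tau}\,\Xi_j^-\big)\Big\|_{{\cal H}^k}=O(c^{-2r}). \label{cexp}
\end{equation}
Here $\Xi_0^+=(\psi_0,0)$ and $\Xi_0^-=(0,\chi_0)$, where $iD_\tau\psi_0=H_P\psi_0$ and $iD_\tau\chi_0=-H_P\chi_0$, with initial values $\psi(0)$ and $\chi(0)$.}
\medskip

These series need not converge, even for an analytic metric of the form (\ref{special}). The mechanism is the familiar one for adiabatic expansions \cite{Berry}. Take a torus with $A=0$ and $h_{ij}=\alpha(t)^2\delta_{ij}$, and choose $\alpha$ so that on $p$-forms
\[
Q=\Big(\frac32-p\Big)\frac{\partial_t\alpha}{\alpha}=\frac1{1+t^2}.
\]
On spatially constant fields $P=S=0$, and $Z=iz$ is a scalar series. Equations (\ref{ric}) and (\ref{H}) become
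\[
2mz=Q+i\,\partial_tz+Qz^2,\qquad H=m-Q\,{\rm Re}\,z .
\]
The coefficients $z_j$ are rational in $t$, so we may put $t=is$. Then $Q=1/(1-s^2)$, and
\[
2z_1=Q,\qquad 2z_{j+1}=\partial_sz_j+Q\sum_{k+l=j}z_kz_l .
\]
All Taylor coefficients in $s$ are non-negative. Dropping the quadratic term, we find at $t=0$
\[
-H_{2k+1}=z_{2k+1}\ge\frac{(2k)!}{2^{2k+1}} .
\]
Thus the series for $Z$ and $H$ diverge for every $m$.

With $\alpha=\alpha(\tau)$, the same equations hold with $(t,m)$ replaced by $(\tau,c^2)$. For constant data with $\psi(0)\neq0$, the lower component of the formal series $\sum_j c^{-2j}\Xi_j^+$ is $-Z^*$ times the upper one, by the formula for $T^{-1}$. The upper one has a non-zero leading term, so they cannot both converge at $\tau=0$. Hence the amplitudes in (\ref{cexp}) are in general not analytic in $c^{-2}$.

\section{The scalar particle with non-minimal coupling}

For spin 0, replace the second equation of (\ref{kg}) by
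\[
{\cal D}^\alpha\Phi_\alpha=-(m+W/m)\,\varphi ,
\]
where $W$ is real and bounded and $\partial_tW$ is slow. Under (A) this includes any constant multiple of the scalar curvature $R$ of space-time; the choice in \cite{BKTR} is $W=R/6$.

The second equation of (\ref{dyn}) acquires the term $-NWu/m$. Section 3 is unchanged, with
\[
P=S=\tfrac12(\delta Nd+NW)\in{\cal P}_2 .
\]
In (\ref{sys}) we include the new term in ${\bf V}$, where it has size $1/m$. It does not affect the only constraint, $mb=du$. So the Theorem holds, with $e^{C\omega t}$ replaced by $e^{C(\omega+1/m)t}$. The Corollary holds if $W$ is independent of $c$ or, like $R$, depends smoothly on $c^{-2}$.

For $r=1$ we obtain the Schr\"odinger equation in the metric (\ref{metric}):
\begin{align}
&i\Big(\partial_t-ieA_0-v^jD_j+\frac12K_l{}^l\Big)\phi\nonumber\\
&\qquad=mN\phi+\frac1{2m}\Big[-D^j(ND_j\phi)+NW\phi-\frac{(K_l{}^l)^2}{4N}\,\phi\Big].
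\end{align}
The last term is absent from \cite{BKTR}, although it has the same order as the curvature coupling. In homogeneous cosmologies it corresponds to the known adiabatic shift of the frequency (compare \cite{FP}).

We end with three comments. First, for a scalar field on flat ${\mathbb R}^3$, the Corollary gives the estimate of \cite[Theorem 1.1]{HJSV2} without the spatial weight and to all orders. It needs no decay or asymptotic expansion of the potentials at infinity. The estimates of \cite{HJSV1,HJSV2} that are global in time are not contained in our results.

Second, complex conjugation together with $e\to-e$ turns (\ref{ric}) into its adjoint. By uniqueness it turns $Z$ into $Z^*$, and it exchanges $G$ and $G'$. For a real neutral field $\chi=\bar\psi$, so the two components of $T_{(r)}\Xi$ are complex conjugates of each other. The observation of \cite{BKTR} that a real relativistic field gives one complex non-relativistic wave function therefore holds at every order and in every metric (\ref{metric}).

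Third, assumption (A) excludes slicings on which the lapse vanishes, as at a static horizon, and singular potentials such as that of a point charge. An anomalous magnetic moment has not been treated.

\end{document}
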